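\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip,hyperref}

\newcommand{\s}[1]{{\mathcal #1}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Ca}{\s{C}^{\alpha,\alpha/2}}
\newcommand{\Cb}{\s{C}^{2+\alpha,1+\alpha/2}}
\DeclareMathOperator{\erf}{erf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of smooth parameter dependence for mean field games of production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graber and Laurel proved that the solution of a mean field game of exhaustible resource production is infinitely differentiable in the competition parameter $\eps$ on an interval $[0,\eps_0]$.
We give a short proof, based on one uniqueness argument and the implicit function theorem.
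It shows that the solution is analytic in $\eps$.
Hence the expansion of Chan and Sircar, which had been conjectured to diverge, converges for small $\eps$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the following system, posed on $D=[0,\infty)\times[0,T]$:
\begin{equation}\label{mfg}
\begin{cases}
(i) & u_t+\frac{\sigma^2}{2}u_{xx}-ru+F^2=0,\\[2pt]
(ii) & m_t-\frac{\sigma^2}{2}m_{xx}-(Fm)_x=0,\\[2pt]
(iii) & m(x,0)=m_0(x),\quad u(x,T)=u_T(x),\\[2pt]
(iv) & u(0,t)=m(0,t)=0,
\end{cases}
\end{equation}
with the coupling
\begin{equation}\label{coupling}
F=\frac{a-u_x}{2},\qquad a=1-b+b\,\Pi(u,m),\qquad b=\frac{\eps\xi}{2+\eps\xi},\qquad \Pi(u,m)=\int_0^\infty u_xm\dif x.
\end{equation}
Here $\sigma,r,T>0$ and $\eps\geq0$ are constants, $u_T$ is smooth, $m_0$ is a smooth probability density, and $\xi:[0,T]\to[0,1]$ is smooth with $\xi(T)=0$.
The quantities $a$, $b$ and $\Pi(u,m)$ are functions of $t$ alone.

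System \eqref{mfg} is a version of the model of Chan and Sircar \cite{CS}, in which firms sell off a finite reserve and exit when it is gone.
The density of firms with reserve $x$ is $m$, their value function is $u$, and they produce at rate $F$.
The parameter $\eps$ is the strength of competition.
Since the equations decouple at $\eps=0$, Chan and Sircar proposed computing $(u,m)$ from its expansion in powers of $\eps$.

Graber and Laurel \cite[Theorem 1.1]{GL} justified this expansion to every finite order.
They derive a chain of a priori estimates for the inhomogeneous linearized system, including estimates in the dual of a H\"older space.
They then solve that system by the Leray--Schauder theorem, and carry out three inductions on the order of differentiation.
The resulting constants grow quickly, and they conjecture that the full series diverges.

We reprove their theorem from two observations.
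First, once $a$ is counted as an unknown, \eqref{mfg} is a quadratic equation in a Banach space.
One application of the analytic implicit function theorem therefore produces all the derivatives at once.
Second, the linearization of this equation is a triangular operator plus a compact one, because the feedback passes through a single function of time.
So no estimates are needed for the inhomogeneous coupled system, and uniqueness for the homogeneous one suffices.
As a by-product we find that the series converges.

The uniqueness statement concerns the system
\begin{equation}\label{abstract}
\begin{cases}
(i) & w_t+\frac{\sigma^2}{2}w_{xx}-rw+(2F+\theta f)f=0,\\[2pt]
(ii) & \mu_t-\frac{\sigma^2}{2}\mu_{xx}-(F\mu+f\tilde m)_x=0,\\[2pt]
(iii) & \mu(x,0)=w(x,T)=w(0,t)=\mu(0,t)=0,
\end{cases}
\end{equation}
where $(u,m)$ is a given solution of \eqref{mfg}, $\theta\in\{0,1\}$, and
\[
\tilde m=m+\theta\mu,\qquad f=\frac{h-w_x}{2},\qquad h=bp,\qquad p=\Pi(u,\mu)+\Pi(w,\tilde m).
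\]
For $\theta=0$ this is the linearization of \eqref{mfg}.
For $\theta=1$ it says that $(u+w,m+\mu)$ is another solution.

Well-posedness for systems like \eqref{mfg} is studied in \cite{GB,GIN,GM}.
The implicit function theorem has been applied to other mean field games, by Ambrose \cite{A} for weak coupling and by Liu, Mou and Zhang \cite{LMZ} for holomorphic dependence on the data.
The closest precedent for our strategy is due to Berry, Ley and Silva \cite{BLS}.
They combine that theorem with the Fredholm alternative at solutions that are stable in the sense of Briani and Cardaliaguet \cite{BC}; see also \cite{B,Z}.
Our energy identity is that of Lasry and Lions \cite{LL}, in the form used by Graber and Mouzouni \cite{GM}.
For \eqref{mfg} it leaves one term without a sign, which we control by a PDE analogue of the familiar bound obtained from Girsanov's theorem and Pinsker's inequality.
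Lemmas \ref{lem:Pi} and \ref{lem:FP}(a) follow two elementary computations in \cite{GL}, and are proved here in full.

After fixing notation and stating the theorem, we treat the Fokker--Planck equation and System \eqref{abstract} in Section \ref{sec:apriori}.
Section \ref{sec:curve} applies the implicit function theorem, and Section \ref{sec:proof} concludes.
The appendix, which is not used in the proof, compares our range of $\eps$ with that of \cite{GL}.

\subsection{Notation}

Integrals in $x$ without limits are over $(0,\infty)$.
For $\alpha\in(0,1)$, $\Ca$ and $\Cb$ are the usual parabolic H\"older spaces of bounded functions on $D$.
We also use the Banach spaces
\[
\s{W}=\{v: v,v_t,v_x,v_{xx}\in L^\infty(D)\},\qquad
\s{M}=\{v\in\s{W}:\norm{v}_*<\infty\},
\]
with their natural norms, where $\norm{v}_*=\sup_t\int(1+x)|v(x,t)|\dif x$.
If $v\in\s{W}$, comparing $v_x$ with a difference quotient of step $|t-s|^{1/2}$ gives
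\begin{equation}\label{interp}
|v_x(x,t)-v_x(x,s)|\leq C\norm{v}_{\s{W}}|t-s|^{1/2}.
\end{equation}
In particular, $\norm{v}_{\s{W}}$ controls both $v$ and $v_x$ in $\Ca$.

From parabolic theory we use Duhamel's formula, the maximum principle for bounded solutions, and \emph{Schauder's theorem} \cite[Theorem IV.5.2]{LSU} in the following form.
If $V,c,g\in\Ca$ and $g(0,0)=0$, then the problem
\[
v_t-\tfrac{\sigma^2}{2}v_{xx}+Vv_x+cv=g,\qquad v(0,t)=v(x,0)=0
\]
has exactly one solution $v\in\Cb$, and the linear map $g\mapsto v$ is bounded.

\subsection{Statement of the main result}

A solution is called \emph{classical} if both components lie in $\Cb$ and the second lies in $L^\infty_tL^1_x$, so that the integrals make sense.
We keep the standing hypotheses of \cite{GL}: $\int xm_0\dif x<\infty$, and for some $\alpha\in(0,1)$ System \eqref{mfg} has a unique classical solution $(u,m)$.
The latter is needed only for $\eps$ in some interval $[0,\eps_1)$, where $0<\eps_1\leq\infty$.

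Formal differentiation of order $k\geq1$ in $\eps$ gives
\begin{equation}\label{ksystem}
\begin{cases}
(i) & u^{(k)}_t+\frac{\sigma^2}{2}u^{(k)}_{xx}-ru^{(k)}+\sum_{j=0}^k\binom kj F^{(j)}F^{(k-j)}=0,\\[4pt]
(ii) & m^{(k)}_t-\frac{\sigma^2}{2}m^{(k)}_{xx}-\sum_{j=0}^k\binom kj\big(F^{(j)}m^{(k-j)}\big)_x=0,\\[4pt]
(iii) & m^{(k)}(x,0)=u^{(k)}(x,T)=u^{(k)}(0,t)=m^{(k)}(0,t)=0.
\end{cases}
\end{equation}
Here $(u^{(0)},m^{(0)},F^{(0)})=(u,m,F)$, $b^{(i)}=\partial_\eps^ib$, and
\[
2F^{(n)}=-b^{(n)}-u^{(n)}_x+\sum_{i+j+l=n}\frac{n!}{i!\,j!\,l!}\,b^{(i)}\,\Pi\big(u^{(j)},m^{(l)}\big)\qquad(n\geq1).
\]
These systems are solved successively, so the unknown in \eqref{ksystem} is $(u^{(k)},m^{(k)})$.
Our smallness condition on $\eps$ is
\begin{equation}\label{small}
\eps\int_0^Ta(t)^2\dif t<4\sigma^2.
\end{equation}

\begin{theorem}\label{thm:main}
There exists $\eps_0\in(0,\eps_1)$ such that the solution of \eqref{mfg} satisfies \eqref{small} for all $\eps\in[0,\eps_0]$.
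For every such $\eps_0$ the following hold.
\begin{enumerate}
\item[(a)] The maps $\eps\mapsto u$ and $\eps\mapsto m$ are real analytic from $[0,\eps_0]$ to $\Cb$.
\item[(b)] For all $k\geq1$ and $\eps\in[0,\eps_0]$, System \eqref{ksystem} has exactly one classical solution, namely $(u^{(k)},m^{(k)})=(\partial_\eps^ku,\partial_\eps^km)$.
\item[(c)] There is a constant $C$ such that, for $v\in\{u,m\}$, all $k\geq0$ and all $\eps\in[0,\eps_0]$,
\[
\Big\lVert v(\cdot,\cdot;\eps)-\sum_{j=0}^k\frac{\eps^j}{j!}v^{(j)}(\cdot,\cdot;0)\Big\rVert_{\Cb}\leq C^{k+1}\eps^{k+1}.
\]
\end{enumerate}
\end{theorem}

Parts (b) and (c), with an unspecified constant $C_k$ in place of $C^{k+1}$, are \cite[Theorem 1.1]{GL}.
By (c), the series converges to the solution when $\eps<\min\{\eps_0,1/C\}$.
The numerical condition on $\eps_0$ printed in \cite{GL} implies \eqref{small} whenever $\sigma\geq5\cdot10^{-5}$.
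It does so for every $\sigma$ once a square omitted in its derivation is restored; see Appendix \ref{app}.

\section{A priori estimates}\label{sec:apriori}

\subsection{The nonlocal term and the Fokker--Planck equation}

The first lemma is our source of compactness.

\begin{lemma}\label{lem:Pi}
The bilinear map $\Pi:\s{W}\times\s{M}\to\s{C}^{1/2}([0,T])$ is bounded.
\end{lemma}

\begin{proof}
For $\mu\in\s{M}$, splitting the integral at $x=R$ gives
\[
\int|\mu(x,t)-\mu(x,s)|\dif x\leq R\norm{\mu_t}_\infty|t-s|+2R^{-1}\norm{\mu}_*.
\]
Take $R=|t-s|^{-1/2}$ and combine this with \eqref{interp}.
\end{proof}

Next we consider
\begin{equation}\label{FP}
\mu_t-\tfrac{\sigma^2}{2}\mu_{xx}=(F\mu+g)_x,\qquad\mu(0,t)=0.
\end{equation}
We solve it in $\s{M}$ rather than $\Cb$, because perturbing the drift in \eqref{mfg}(ii) may destroy the compatibility condition at the corner $(0,0)$.

\begin{lemma}\label{lem:FP}
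Let $F$ and $g$ be bounded, with $\norm{g}_*<\infty$.
\begin{enumerate}
\item[(a)] Any solution $\mu\in\s{W}$ of \eqref{FP} satisfies $\norm{\mu}_*\leq C\big(\norm{(1+x)\mu(\cdot,0)}_{L^1}+\norm{g}_*\big)$.
\item[(b)] If $F,F_x,g_x\in\Ca$, then \eqref{FP} has exactly one solution $\mu\in\s{M}$ with $\mu(\cdot,0)=0$, and $\norm{\mu}_{\s{M}}\leq C\big(\norm{g_x}_{\Ca}+\norm{g}_*\big)$.
\end{enumerate}
The constants do not depend on $g$ or $\mu$.
\end{lemma}

\begin{proof}
(a) Let $G(x,y,t)=S(x-y,t)-S(x+y,t)$, where $S(\cdot,t)$ is the centered Gaussian density of variance $\sigma^2t$.
By Duhamel's formula,
\[
\mu(x,t)=\int_0^\infty G(x,y,t)\mu(y,0)\dif y-\int_0^t\!\!\int_0^\infty G_y(x,y,t-s)(F\mu+g)(y,s)\dif y\dif s.
\]
For $0<t\leq T$ and $y\geq0$ we have $\int e^{|x-y|}\big(|G|+t^{1/2}|G_y|\big)\dif x\leq C$.
For $0<\delta\leq1$, the weight $\rho(x)=(1+x)e^{-\delta x}$ satisfies $\rho(x)\leq e^{|x-y|}\rho(y)$.
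Hence the bounded function $N(t)=\int\rho\,|\mu(\cdot,t)|\dif x$ satisfies
\[
N(t)\leq CN(0)+C\int_0^t(t-s)^{-1/2}\big(N(s)+\norm{g}_*\big)\dif s,
\]
with $C$ independent of $\delta$.
Multiply by $e^{-\lambda t}$, where $C\sqrt{\pi/\lambda}=1/2$, and take the supremum over $t$.
The term containing $N(s)$ is then absorbed on the left.
Finally let $\delta\to0$.

(b) Put $\kappa(x,t)=\int_0^t\erf\big(x/\sqrt{2\sigma^2s}\big)\dif s$.
Then $0\leq\kappa_t\leq1$ and $\kappa_t-\frac{\sigma^2}{2}\kappa_{xx}=1$, so $\kappa\in\s{W}$.
Also $\kappa$ vanishes when $x=0$ or $t=0$.
With $c=g_x(0,0)$ and $\mu=v+c\kappa$, the equation becomes
\[
v_t-\tfrac{\sigma^2}{2}v_{xx}-(Fv)_x=g_x-c+c(F\kappa)_x.
\]
The right side lies in $\Ca$ and vanishes at $(0,0)$.
Schauder's theorem thus gives a solution $\mu$ and the bound in $\s{W}$.
Part (a) gives uniqueness and the bound on $\norm{\mu}_*$.
\end{proof}

We call $(u,m)\in\Cb\times\s{M}$ a \emph{strong} solution if it satisfies \eqref{mfg}, with (ii) holding almost everywhere.
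Classical solutions are strong, by Lemma \ref{lem:FP}(a).
For any strong solution, Lemma \ref{lem:Pi} gives $a\in\s{C}^{1/2}([0,T])$, and therefore $F,F_x\in\Ca$.

\subsection{Energy estimates}

Suppose that $\psi,\mu\in\s{W}$ vanish at $x=0$, and that $\mu_t-\frac{\sigma^2}{2}\mu_{xx}=J_x$ with $\mu,J\in L_t^\infty L_x^1$.
Then
\begin{equation}\label{green}
\Big[\int\psi\mu\dif x\Big]_{t=0}^{t=\tau}=\int_0^\tau\!\!\int\Big(\big(\psi_t+\tfrac{\sigma^2}{2}\psi_{xx}\big)\mu-\psi_xJ\Big)\dif x\dif t.
\end{equation}
If $\psi$ has compact support, this is integration by parts.
The general case follows by a cutoff and dominated convergence.

\begin{proposition}\label{prop:unique}
Let $\eps\geq0$, and let $(u,m)$ be a strong solution satisfying \eqref{small}.
\begin{enumerate}
\item[(a)] For $\theta=0$, the only solution of \eqref{abstract} with $w\in\Cb$ and $\mu\in\s{W}\cap L_t^\infty L_x^1$ is zero.
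\item[(b)] System \eqref{mfg} has no other strong solution for this $\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (b), write a second strong solution as $(u+w,m+\mu)$ and set $\theta=1$.
In both cases $(w,\mu)$ solves \eqref{abstract}, and $\tilde m$ is the density of a strong solution whose production rate is $F+\theta f$.
We must show that $w=\mu=0$.
Set
\[
\eta(t)=\int\mu\dif x,\qquad E=\int_0^T\!\!\int e^{-rt}f^2\tilde m\dif x\dif t.
\]

\textit{Step 1: positivity.}
Fix $\tau\in(0,T]$ and $\phi\in\s{C}_c^\infty(0,\infty)$ with $0\leq\phi\leq1$.
Schauder's theorem, applied backward in time to $\psi-\phi$, gives a solution of
\[
\psi_t+\tfrac{\sigma^2}{2}\psi_{xx}=F\psi_x\quad(t\leq\tau),\qquad\psi(0,t)=0,\qquad\psi(\cdot,\tau)=\phi.
\]
By the maximum principle, $0\leq\psi\leq1$.
By \eqref{green}, $\int\phi\,m(\cdot,\tau)\dif x=\int\psi(\cdot,0)m_0\dif x\in[0,1]$.
So $m$ is nonnegative and has mass at most $1$ at each time.
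This argument applies to every strong solution, so the same is true of $\tilde m$.

\textit{Step 2: $E$ controls $\mu$.}
Let $X$ and $Y$ be the norms of $\psi_x$ and $f$ in $L^2\big((0,\infty)\times(0,\tau);\tilde m\dif x\dif t\big)$.
Applying \eqref{green} to the pairs $(\psi,\mu)$ and $(\psi^2,\tilde m)$ gives
\[
\int\phi\,\mu(\cdot,\tau)\dif x=-\int_0^\tau\!\!\int\psi_xf\tilde m\dif x\dif t,\qquad
\int_0^\tau\!\!\int\big(\sigma^2\psi_x^2-2\theta\psi\psi_xf\big)\tilde m\dif x\dif t\leq1.
\]
Thus $|\int\phi\,\mu(\cdot,\tau)\dif x|\leq XY$ and $\sigma^2X^2\leq1+2\theta XY$.
If $2\theta Y\leq\sigma$, the second inequality forces $\sigma X\leq2$.
Otherwise $\theta=1$, so $\mu=\tilde m-m$, and Step 1 gives $|\int\phi\,\mu(\cdot,\tau)\dif x|\leq1<2Y/\sigma$.
In either case
\begin{equation}\label{mass}
\Big(\int\phi\,\mu(\cdot,\tau)\dif x\Big)^2\leq\frac{4Y^2}{\sigma^2}\leq\frac{4e^{r\tau}}{\sigma^2}E.
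\end{equation}
Letting $\phi\uparrow1$ yields the same bound for $\eta(\tau)^2$.

\textit{Step 3: $\eta$ controls $E$.}
Let $J=F\mu+f\tilde m$.
Apply \eqref{green} to $(e^{-rt}w,\mu)$ with $\tau=T$, and substitute $w_x=h-2f$:
\begin{equation}\label{energy}
0=\int_0^T\!\!\int e^{-rt}\big((2F+\theta f)f\mu+w_xJ\big)\dif x\dif t
=\int_0^T\!\!\int e^{-rt}\big(hJ-f^2(m+\tilde m)\big)\dif x\dif t.
\end{equation}
Since $2J=(a-u_x)\mu+(h-w_x)\tilde m$, we have
\begin{equation}\label{flux}
2\int J\dif x=a\eta-\Big(1-b\int\tilde m\dif x\Big)p.
\end{equation}
Multiply by $h=bp$.
As $0\leq b<1$ and $b/(1-b)=\eps\xi/2$, we get
\[
2h\int J\dif x\leq b\big(a\eta p-(1-b)p^2\big)\leq\frac{b}{4(1-b)}\,a^2\eta^2\leq\frac{\eps}{8}\,a^2\eta^2.
\]
Now \eqref{energy} and Step 2 give
\[
E\leq\frac{\eps}{16}\int_0^Te^{-rt}a^2\eta^2\dif t\leq\Big(\frac{\eps}{4\sigma^2}\int_0^Ta^2\dif t\Big)E.
\]
By \eqref{small}, $E=0$.
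Hence $f\tilde m=0$, and $\mu=0$ by \eqref{mass}.
It follows that $J=0$, and then $p=0$ by \eqref{flux}.
So $f=-w_x/2$, and the maximum principle applied to \eqref{abstract}(i) gives $w=0$.
\end{proof}

\section{Existence of an analytic curve of solutions}\label{sec:curve}

We recall the analytic implicit function theorem; see \cite[Section 4.5]{BT}.

\begin{theorem}\label{thm:IFT}
Let $\s{X}$ be a Banach space, and let $\s{N}$ be a real analytic map from a neighborhood of $(\bar\eps,0)$ in $\mathbb{R}\times\s{X}$ to $\s{X}$.
Suppose that $\s{N}(\bar\eps,0)=0$ and that the derivative of $\s{N}(\bar\eps,\cdot)$ at $0$ is invertible.
Then there is a real analytic curve $z$ in $\s{X}$, defined near $\bar\eps$, with $z(\bar\eps)=0$ and $\s{N}(\eps,z(\eps))=0$.
\end{theorem}

In this section we write $b_\eps$ for $b$.
Since $b_\eps=1-2(2+\eps\xi)^{-1}$, it depends analytically on $\eps>-2$ as an element of the Banach algebra $\s{C}^{\alpha/2}([0,T])$.

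\begin{proposition}\label{prop:curve}
Let $(u,m)$ be a strong solution for $\eps=\bar\eps\geq0$ that satisfies \eqref{small}.
Then $(u,m)$ extends to a family of strong solutions, defined for $\eps$ near $\bar\eps$, which is analytic in $\eps$ with values in $\Cb\times\s{M}$.
\end{proposition}

\begin{proof}
Let $a$ and $F$ be those of the given solution.
For $g\in\Ca$ with $g(0,T)=0$, let $Ag\in\Cb$ be the solution of
\[
w_t+\tfrac{\sigma^2}{2}w_{xx}-rw-Fw_x+g=0,\qquad w(0,t)=w(x,T)=0.
\]
For $g$ as in Lemma \ref{lem:FP}(b), let $Bg\in\s{M}$ be the solution given there.
Both $A$ and $B$ are bounded linear operators.
On the Banach space
\[
\s{X}=\big\{(h,w,\mu)\in\s{C}^{\alpha/2}([0,T])\times\Cb\times\s{M}:\ h(T)=0,\ w(\cdot,T)=0\big\}
\]
define, with $f=(h-w_x)/2$,
\[
\s{N}(\eps,h,w,\mu)=
\begin{pmatrix}
a+h-1+b_\eps-b_\eps\,\Pi(u+w,m+\mu)\\
w-A(Fh+f^2)\\
\mu-B(fm+f\mu)
\end{pmatrix}.
\]
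This takes values in $\s{X}$, by Lemma \ref{lem:Pi}, because $f,f_x\in\Ca$ and because $a-1$, $h$, $b_\eps$ and $f$ vanish at $t=T$.
It is a continuous polynomial in $(b_\eps,h,w,\mu)$, hence analytic, and $\s{N}(\bar\eps,0)=0$.
Since $(F+f)^2-F^2=Fh-Fw_x+f^2$, each zero of $\s{N}$ gives a strong solution $(u+w,m+\mu)$ with parameter $\eps$ and production rate $F+f$.

The derivative of $\s{N}(\bar\eps,\cdot)$ at $0$ is $L-K$, where
\begin{align*}
L(h,w,\mu)&=\big(h,\ w-A(Fh),\ \mu-B(fm)\big),\\
K(h,w,\mu)&=\big(b_{\bar\eps}\,\Pi(u,\mu)+b_{\bar\eps}\,\Pi(w,m),\ 0,\ 0\big).
\end{align*}
The operator $L$ is triangular with identities on the diagonal, so it is invertible.
The operator $K$ is compact by Lemma \ref{lem:Pi}, since $\s{C}^{1/2}([0,T])$ embeds compactly in $\s{C}^{\alpha/2}([0,T])$.
An element of the kernel of $L-K$ solves \eqref{abstract} with $\theta=0$, so it vanishes by Proposition \ref{prop:unique}(a).
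By the Fredholm alternative $L-K$ is invertible, and Theorem \ref{thm:IFT} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Step 1: analyticity.}
Let $I$ be the set of $\eps\in[0,\eps_1)$ for which the classical solution satisfies \eqref{small}.
Clearly $0\in I$.
Given $\bar\eps\in I$, consider the curve of Proposition \ref{prop:curve}.
By continuity it satisfies \eqref{small} near $\bar\eps$.
By Proposition \ref{prop:unique}(b), it therefore coincides with the classical solution for $\eps\in[0,\eps_1)$ near $\bar\eps$.
Thus $I$ is relatively open, so it contains an interval $[0,\eps_0]$ with $\eps_0>0$.
Moreover $\eps\mapsto(u,m)$ is analytic from $I$ to $\Cb\times\s{M}$.

It follows that $g(\eps)=(Fm)_x$ is analytic with values in $\Ca$.
Since $m$ is classical, we may evaluate \eqref{mfg}(ii) at $(0,0)$.
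This shows that $g(\eps)$ equals $-\frac{\sigma^2}{2}m_0''(0)$ there for every $\eps$.
So $g(\eps)-g(0)$ is analytic with values in the closed subspace of functions vanishing at $(0,0)$.
By Schauder's theorem, the solution operator of the heat equation is bounded from this subspace to $\Cb$, and it sends $g(\eps)-g(0)$ to $m(\cdot,\cdot;\eps)-m(\cdot,\cdot;0)$.
This proves (a).

\textit{Step 2: the differentiated system.}
All the products in \eqref{mfg} and \eqref{coupling}, including $\Pi$, are bounded multilinear maps on the spaces above.
By Leibniz's rule, $(\partial_\eps^ku,\partial_\eps^km)$ is a classical solution of \eqref{ksystem}.
The difference of two classical solutions of \eqref{ksystem} solves \eqref{abstract} with $\theta=0$, as the terms involving only lower orders cancel.
It vanishes by Proposition \ref{prop:unique}(a).
This proves (b).

\textit{Step 3: the remainder.}
Let $v\in\{u,m\}$.
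By analyticity on the compact interval $[0,\eps_0]$, there is a constant $C$ such that $\norm{\partial_\eps^{k+1}v}_{\Cb}\leq(k+1)!\,C^{k+1}$ on that interval for all $k\geq0$.
Taylor's formula now gives (c).
\end{proof}

\appendix

\section{The size of $\eps_0$}\label{app}

Write $P=\norm{u_x}_\infty$ and $Q=\norm{F}_\infty^2+\frac34P^2$, and let $c'=\sqrt{2/\pi}\,\sigma^{-1}$.
Condition (2.5) of \cite{GL} requires, for $\eps\leq\eps_0$,
\[
\frac{\eps}{2+\eps}<\min\Big\{\frac{1+3P^2}{96\,Q}\,e^{-2C_0T},\ \frac1{10}\Big\},\qquad C_0=384\,c'\ln(2)\,(1+P^2)^3.
\]
At $t=T$ we have $2F+u_x=1$, so $1\leq(2\norm{F}_\infty+P)^2\leq\frac{16}{3}Q$.
Hence $1+3P^2\leq\frac{28}{3}Q$, and the condition gives $\eps<\frac29e^{-2C_0T}\leq(9eC_0T)^{-1}$.
Since $|a|\leq\max\{1,P\}$, it follows that
\[
\eps\int_0^Ta^2\dif t\leq\frac{1+P^2}{9eC_0}<\frac{1}{6500\,c'}.
\]
This implies \eqref{small} when $\sigma\geq5\cdot10^{-5}$.

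For smaller $\sigma$ we do not claim the whole printed range, and the argument of \cite{GL} does not establish it either.
In the proof of \cite[Proposition 2.2]{GL}, an inequality containing the factor $c'$ is squared, but that factor is left unsquared.
The argument therefore requires $(c')^2$ in place of $c'$ in $C_0$.
With this correction the last bound above becomes $\pi\sigma^2/13000$, which implies \eqref{small} for every $\sigma>0$.

\end{document}
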